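# Materialization of ghosts at zero action

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a hidden ghost sector couples to ordinary matter through gravity, empty space can decay into lumps of both. Emparan and Garriga estimated the rates as $e^{-|I_E|}$ and found every channel they examined to be strongly suppressed or forbidden. We show that the Euclidean action gives no such protection in general. We obtain the action of a pair of Bondi dipoles in closed form, and find that the instanton exists precisely when the ghost is the heavier partner. This reverses the condition that was thought to forbid the most dangerous decay. We then construct exact instantons, of arbitrary size and arbitrarily weak gravity, whose action is exactly zero. Finally, we replace the instanton estimate by a real-time inequality. Under explicit assumptions on how gravity softens at a scale $\mu$, it bounds the production of energy $E$ by $e^{-E/\mu}$, for all channels at once, within a stated range of energies, times and volumes.

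## 1 Introduction

One proposed explanation for the smallness of the cosmological constant is that the matter fields $\psi$ have ghost partners $\hat\psi$ with the opposite Lagrangian [1, 2],

$$
{\cal L}=\sqrt{-g}\left\{\frac{{\cal R}}{16\pi G}+{\cal L}_{matt}(\psi,g)-{\cal L}_{matt}(\hat\psi,g)\right\}.\tag{1}
$$

The price is an unstable vacuum. Perturbative decays such as $|0\rangle\to\psi\psi\hat\psi\hat\psi$ are acceptably slow if gravity becomes soft, and violates Lorentz invariance, at a scale $\mu\sim(30\,\mu{\rm m})^{-1}$ [2, 3].

Emparan and Garriga [4] asked whether tunneling could be faster. They found instantons for several channels, among them the creation of two Bondi dipoles [5], in each of which a ghost chases an ordinary particle. For systems bound together by gravity they argued heuristically that

$$
\Gamma\sim e^{-|I_E|}.\tag{2}
$$

A dipole of mass $m$ and size $d$ has $I_E\simeq2\pi md$, which can be of order one for neutrinos. They excluded that case by an inequality between the two masses, and found $|I_E|\gtrsim10^{30}$ in their other channels. They left open whether some other channel is dangerous, and whether a general argument for safety exists.

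Later work has treated perturbative decay with Lorentz-invariant form factors [6], the metastability of ghosts in mechanics and field theory [7], and the quantum stability of special systems with two degrees of freedom [8]. To our knowledge both questions have remained open. We address them here.

A Newtonian argument shows why the action need not be large. The quantity $md$ is a mass dipole moment, but self-acceleration requires only a force. A ghost of mass $-m$ produces the potential $Gm/r$. Empty space, seen from a frame with acceleration $1/\ell$, has the potential $z/\ell$. Up to a constant, the two agree on an egg-shaped surface around the ghost. Cover that surface with just enough ordinary matter to supply the jump in the field, as charge does on a conductor. The ghost then falls freely, the shell is pushed along with it, and outside there is no gravitational field at all.

We shall promote this picture to an exact solution of Einstein's equations, with $I_E=0$. Taken literally, (2) would then make the nucleation of macroscopic bodies unsuppressed. To decide whether this happens we give up Euclidean methods and bound the probability directly.

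The paper is organized as follows. Section 2 corrects the mass inequality for Bondi dipoles and gives their exact action. Section 3 constructs the instantons of zero action. Section 4 derives the real-time bound, with some operator estimates left to an Appendix. Section 5 collects the consequences for the scenario of [2], and the limitations.

## 2 Weighing a Bondi dipole

### 2.1 Preliminaries

We start from the solution in Section 3 of [4], which belongs to the Weyl class [9],

$$
ds^2=-e^{2U}dt^2+e^{-2U}\left[e^{2\nu}(dr^2+dz^2)+r^2d\phi^2\right].
$$

Let $x$ be the coordinate distance along the axis from the end of the acceleration horizon. The ghost is a rod of density $-1/2$ on $[x_1,x_2]$, and the ordinary body is a rod of density $+1/2$ on $[x_3,x_4]$, with $0<x_1<x_2<x_3<x_4$. The axis is regular if and only if

$$
\frac{(x_3-x_1)(x_4-x_2)}{(x_3-x_2)(x_4-x_1)}=\frac{x_2}{x_1}=\frac{x_4}{x_3}.\tag{3}
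$$

When both rods are replaced by lumps without horizons, the action is [4]

$$
I_E=\frac{\pi}{2GA}\left[(x_4-x_3)-(x_2-x_1)\right].\tag{4}
$$

The constant $A$ normalizes $t$, whose Euclidean period is $2\pi/A$.

Along the ghost rod and the ordinary rod, the potentials produced by the remaining sources are, respectively,

$$
e^{2U_-}=2Ax\,\frac{x_3-x}{x_4-x},\qquad e^{2U_+}=2Ax\,\frac{x-x_1}{x-x_2}.
$$

Eq. (3) says that each takes equal values at the two ends of its rod. From now on $U_\pm$ denote these values.

A constant external potential multiplies local lengths by $e^{-U_\pm}$, while its variation describes tidal distortion. The invariant masses are therefore

$$
2Gm_-=(x_2-x_1)e^{-U_-},\qquad 2Gm_+=(x_4-x_3)e^{-U_+}.\tag{5}
$$

For the positive rod this is exactly the mass defined by the horizon area [10]. For a small lump it is the rest mass, up to tidal corrections.

### 2.2 The masses and the action

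Write $x_2=\lambda x_1$ and $x_3=qx_1$, so that $x_4=\lambda qx_1$ and $1<\lambda<q$. The remaining condition in (3) is

$$
0=(q-\lambda)(\lambda q-1)-(q-1)^2=(\lambda-1)\left[q^2-(\lambda+1)q+1\right].
$$

Hence $\lambda=q-1+1/q$, which lies in the required range for every $q>1$. Using $q-\lambda=(q-1)/q$ and $\lambda q-1=q(q-1)$, we get $e^{2U_-}=2Ax_1/q$ and $e^{2U_+}=2Ax_1q^2$. Then

$$
2Gm_+=(\lambda-1)\sqrt{\frac{x_1}{2A}},\qquad m_-=\sqrt q\;m_+.\tag{6}
$$

Thus *the instanton exists if and only if $m_->m_+$*. Eq. (4) reads $I_E=\pi x_1(\lambda-1)(q-1)/2GA$. Eliminating $x_1/A$ with (6), and using $\lambda-1=(q-1)^2/q$, we obtain

$$
I_E=\frac{4\pi G\,m_+^2m_-^2}{m_-^2-m_+^2}.\tag{7}
$$

There are two checks. First, the proper lengths of the Euclidean worldlines are $2\pi e^{U_\pm}/A$, or

$$
L_+=\frac{8\pi Gm_+q^2}{(q-1)^2},\qquad L_-=\frac{8\pi Gm_-}{(q-1)^2}.
$$

Differentiating (7) gives exactly $dI_E=L_+dm_+-L_-dm_-$. So $m_\pm$ are the masses that multiply proper length in the action.

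Second, for $q\to1$ choose $A=1/2x_1$. The separation is then $d\simeq(q-1)x_1$, and (6) gives

$$
m_+-m_-+\frac{Gm_+m_-}{d}\simeq0,\qquad I_E\simeq2\pi m_+d.
$$

The first relation is the statement that the nucleated dipole has zero total energy.

Ref. [4] found instead $m_+>m_-$. Its mass parameters omit the redshift of each body in the field of the other, which is of the same order as the mass difference. Their ratio is $\sqrt{(x_3+x_4)/(x_1+x_2)}=\sqrt q$, exactly the inverse of the invariant ratio $m_+/m_-$.

This matters because [4] argued that gravitational self-energies make a ghost heavier than its ordinary partner, and concluded that the decay is forbidden. That splitting is in fact the one that allows the instanton.

## 3 Ghosts under a shroud

Exact self-accelerating particles with multipole structure were found in [11], and Bondi dipoles made of solitons have recently been evolved numerically [12]. Accelerating shells with a flat *interior*, driven by strings or radiation, appear in [13]. Here we need a shell with a flat *exterior*.

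### 3.1 The geometry

Choose a mass $m>0$ and lengths $R$, $\ell$ with

$$
Gm\le R/4,\qquad \ell\ge16R^2/Gm.\tag{8}
$$

Outside the shell we take flat Euclidean space,

$$
ds^2=X^2d\eta^2+dX^2+d\varrho^2+\varrho^2d\phi^2,\qquad\eta\sim\eta+2\pi.
$$

Inside we take the Schwarzschild solution of mass $-m$,

$$
ds^2=\ell^2f\,d\eta^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1+\epsilon,\quad\epsilon=\frac{2Gm}{r}.
$$

The ghost will be a hollow sphere at $r_0=R/4$ with a flat core, so there is no naked singularity.

The induced metrics on the outer shell must agree. Their $\eta\eta$ and $\phi\phi$ components require

$$
X=\ell\sqrt f,\qquad\varrho=r\sin\theta.\tag{9}
$$

Put $z=r\cos\theta$ and $u=\ell Gm/r^2$, so that $dX=-u\,dr/\sqrt f$. Along a meridian, the interior line element is $d\varrho^2+dz^2-(\epsilon/f)dr^2$, and the exterior one is $d\varrho^2+(u^2/f)dr^2$. They agree if $dz=-b\,dr$, with $b$ as below. The shape of the shell is therefore given by a quadrature,

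$$
r\cos\theta=\int_r^Rb(r')\,dr',\qquad b=\sqrt{\frac{u^2+\epsilon}{1+\epsilon}}.\tag{10}
$$

Let us check that this is a smooth closed surface. Write $c=\cos\theta$. For $R/2\le r\le2R$, conditions (8) give $\epsilon\le1$ and $u\ge4$, so $b>2$. The function $rc-\int_r^Rb$ has $r$-derivative $b+c>1$. It is negative at $r=R/2$ and positive at $r=2R$. Hence (10) has a unique smooth solution $r(c)$ in this interval for all $c\in[-1,1]$, with

$$
\frac{dr}{dc}=-\frac{r}{b+c}<0.\tag{11}
$$

The map (9) is smooth on the sphere, including the poles. It is an immersion because it is isometric, and it is one-to-one because $X$ is strictly monotonic in $c$. Its image is an embedded sphere in the half-space $X>0$.

We remove the solid torus that this sphere sweeps out as $\eta$ varies, and glue in the interior geometry. The resulting manifold has topology $\mathbb R^4$.

### 3.2 The matter on the shells

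Let $K_\eta$, $K_\phi$, $K_s$ be the principal extrinsic curvatures of a shell, where $s$ is arc length along a meridian. Brackets denote the outer value minus the inner one. The junction conditions [14] give the surface energy density and the pressures,

$$
8\pi G\Sigma=-[K_s+K_\phi],\qquad8\pi Gp_s=[K_\eta+K_\phi],\qquad8\pi Gp_\phi=[K_\eta+K_s].\tag{12}
$$

For the inner sphere they yield, with $f_0=f(r_0)$,

$$
\Sigma=-\frac{\sqrt{f_0}-1}{4\pi Gr_0},\qquad p_s=p_\phi=\frac{\sqrt{f_0}-1}{4\sqrt{f_0}}\,|\Sigma|.
$$

This is minus a stress tensor obeying the dominant energy condition, as is appropriate for ghost matter.

For the outer shell, define $Q^2=(b+c)^2+\sin^2\theta/f$. From (11),

$$
\frac{dr}{ds}=\frac{\sin\theta}{Q},\qquad r\frac{d\theta}{ds}=\frac{b+c}{Q},\qquad\frac{d\varrho}{ds}=\frac{1+bc}{Q}.
$$

The outward unit normals on the two sides are

$$
(n^X,n^\varrho)=\frac1Q\left(1+bc,\ \frac{u\sin\theta}{\sqrt f}\right),\qquad(n^r,n^\theta)=\frac1Q\left(\sqrt f\,(b+c),\ -\frac{\sin\theta}{r\sqrt f}\right).
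$$

The curvatures $K_\eta$ and $K_\phi$ are the normal derivatives of $\ln\sqrt{g_{\eta\eta}}$ and $\ln\sqrt{g_{\phi\phi}}$. With $w=1/(r\sqrt f\,Q)$ they are

$$
\begin{aligned}
K_\eta^{out}&=\frac{w\epsilon}{2u}(1+bc),&K_\phi^{out}&=wu,\\
K_\eta^{in}&=-\frac{w\epsilon}{2}(b+c),&K_\phi^{in}&=w(fb+\epsilon c).
\end{aligned}\tag{13}
$$

So far everything is exact. To determine the sign of $\Sigma$ we take $Gm/R$ small. The error terms below are uniform in $\theta$ and $\ell$, since $u\ge4$ and $wuR$ is bounded above and below. We have

$$
fb=u\left[1+\tfrac12\epsilon(1+u^{-2})+O(\epsilon^2)\right],\qquad Q^2=(u^2+2uc+1)\left[1+O(\epsilon)\right].
$$

Substituting in (13),

$$
[K_\eta]=\frac{\epsilon}{2r}\sqrt{1+\frac{2c}{u}+\frac1{u^2}}+O(\epsilon^2/R),\qquad[K_\eta+K_\phi]=O(\epsilon^2/R).\tag{14}
$$

The third jump follows from the Gauss equation. Both sides are Ricci flat and induce the same metric, so $K_\eta K_\phi+K_s(K_\eta+K_\phi)$ is continuous:

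$$
[K_s]\,(K_\eta^{out}+K_\phi^{out})=-[K_\eta]K_\phi^{out}-K_\eta^{in}[K_\phi]-K_s^{in}[K_\eta+K_\phi].
$$

Eq. (11), together with $|d\ln b/d\ln r|\le2$, bounds the first two derivatives of $r(c)$, so $K_s^{in}=O(1/R)$. The last two terms are therefore $O(\epsilon^2/R^2)$, and $[K_s]=-[K_\eta]+O(\epsilon^2/R)$. From (12),

$$
\Sigma=\frac{m}{4\pi r^2}\sqrt{1+\frac{2c}{u}+\frac1{u^2}}\;\left[1+O(\epsilon)\right],\qquad p_s,\ p_\phi=O(\epsilon)\,\Sigma.\tag{15}
$$

The square root is at least $3/4$. Hence, for sufficiently small $Gm/R$, *the outer shell satisfies the dominant energy condition*. It is a nonrelativistic body, slightly denser at its leading end.

Both shells can be described as prestressed elastic membranes [15], with actions of opposite sign as in (1). The Lagrangian of such a membrane is a function of the material point and of the strain. Its value and first derivative at the equilibrium strain can be prescribed freely, and we choose them to reproduce (12). The equations of motion of a membrane amount to conservation of its stress tensor. This follows from the junction conditions, since there is vacuum on both sides.

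### 3.3 The Euclidean action

Outside a compact region the solution coincides with the flat background. Boundary terms therefore cancel identically, and no regulator is needed.

A static membrane contributes $\int\Sigma$ to the action, the integral being over its worldvolume. The scalar curvature is supported on the shells, with coefficient $8\pi G(\Sigma-p_s-p_\phi)$. Adding the Einstein term and using (12),

$$
I_E=\frac12\sum_{shells}\int(\Sigma+p_s+p_\phi)=\frac1{8\pi G}\sum_{shells}\int[K_\eta]=\frac1{4G}\sum_{shells}\oint dA\,[\partial_nN],
$$

where $N=\sqrt{g_{\eta\eta}}$.

In each vacuum region $N$ is harmonic on the surfaces of constant $\eta$. In the core it is constant. In the Schwarzschild region its flux through any surface around the ghost is $-4\pi\ell Gm$. In the exterior, $N=X$ has zero flux through any closed surface. The outer and inner shells thus contribute

$$
I_E=\pi m\ell-\pi m\ell=0.\tag{16}
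$$

This holds exactly, for all parameters in the range (8).

The surface formed by $\eta=0$ and $\eta=\pi$ is a moment of time symmetry, with topology $\mathbb R^3$ and zero energy. Its Lorentzian evolution describes two shrouded ghosts accelerating apart through exactly flat space. Any number of these instantons can be placed in disjoint regions, and the result is again an exact solution of zero action.

These solutions meet the conditions under which (2) was proposed. They start from flat space, and gravity between the two sectors is the only driving force. They involve no topology change, and $R$ can be arbitrarily large compared with $1/\mu$. For example, $R=10$ m and $m=10^7$ kg allow $\ell\simeq2\times10^{23}$ m, well within the Hubble radius.

## 4 Exorcism in real time

### 4.1 Soft gravity

A statement about probabilities requires a definition of the theory with its cutoff. No complete definition is known, so we shall work with a class of Hamiltonians. The assumptions below are motivated by weak-field gravity, but are not derived from (1).

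Take a box of side $L$, divided into ${\cal N}=(\mu L)^3$ cells labelled by $x$. The Hamiltonian is

$$
H=H_+-H_-+V.
$$

Here $H_+\ge0$ describes ordinary matter and gravitons, and $H_-\ge0$ describes the ghosts. They act on separate factors of a Hilbert space of positive norm, and each has a vacuum of zero energy. Each may contain massless particles, bound states and strong interactions. The amount of material produced is measured by

$$
\bar H=H_++H_-.
$$

**(i) Sources.** There are cell energies $e_x\ge0$ with $\sum_xe_x\le H_+/\mu$. In units of $\mu$, the smeared stress in a cell has the form

$$
\Theta_x=S_x+Y_x+Y_x^\dagger,\qquad-e_x\le S_x\le e_x,\qquad Y_x^\dagger Y_x\le1,\qquad Y_x^\dagger Y_x\le e_x.\tag{17}
$$

The same holds for the ghosts, whose operators carry hats. The part $S_x$ obeys a dominant energy condition, and $Y_x^\dagger$ creates excitations out of the vacuum. The graviton field in a cell, in units of its vacuum fluctuation, is a Hermitian operator with $h_x^2\le1+H_+/\mu$. The Appendix verifies these properties for smeared free fields, and shows that they survive stable interactions.

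**(ii) Couplings.** Before softening, the interaction is

$$
V_0=\gamma\sum_{x,y}\left(D_{xy}S_x\hat S_y+C_{xy}\Theta_x\hat\Theta_y\right)+\gamma'\sum_xh_x\hat\Theta_x.\tag{18}
$$

The kernels are real, with $|D_{xy}|\le1$, and every row and column of $|C_{xy}|$ sums to at most one. The first term includes the long-range Newtonian force that drives Bondi dipoles. The second describes processes such as $|0\rangle\to\psi\psi\hat\psi\hat\psi$, and the third the emission and absorption of real gravitons. By dimensional analysis,

$$
\gamma\sim G\mu^3,\qquad\gamma'\sim\sqrt G\,\mu^2.
$$

Sums over species or tensor components only change the coefficients.

**(iii) Softness.** A transition that changes $\bar H$ by $\Delta$ carries a real, even form factor $F(\Delta)$, as in the Hamiltonian cutoffs of [16]. The operator $V$ is $V_0$ with this factor included. We require

$$
e^{\Delta/\mu}F(\Delta)=\int d\tau\,\varphi(\tau)e^{i\Delta\tau},\qquad\int d\tau\,|\varphi(\tau)|\le2.\tag{19}
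$$

For instance, $F=e^{-\Delta^2/2\mu^2}$ gives $\int|\varphi|=e^{1/2}$. Form factors with exponential tails are also allowed.

Softness only limits the size of each step. Massless ghosts could still build up a large energy in many small steps, at a rate that grows with the energy already present. This is what we must control.

### 4.2 The bound

Fix an energy $E=n\mu$ with $n\ge12$, and define

$$
W=2\gamma\left(2\sqrt{{\cal N}n}+n^2\right)+2\gamma'n\left(3\sqrt{\cal N}+\sqrt n\right).\tag{20}
$$

We shall show that *if the initial state has $\bar H\le E_0\le E$, then at any time $t>0$*

$$
{\rm Prob}(\bar H>E)\le e^{-2(E-E_0)/\mu}\left(e^{Wt}-1\right)^2.\tag{21}
$$

We only need $H$ to be self-adjoint and to act as above on states with $\bar H\le E$. The dynamics among states of higher energy, where gravity may be strong, is arbitrary.

The proof uses an exponential weight in energy, a device familiar from bounds on energy distributions in many-body systems [17]. Call a vector $\chi$ *admissible* if $\|\chi\|\le1$ and $\|\bar H\chi\|\le E$. The Appendix shows that

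$$
|\langle\chi,V_0\,\psi\rangle|\le W/2\tag{22}
$$

for admissible $\chi$ and $\psi$. By (19),

$$
\tilde V\equiv e^{\bar H/\mu}Ve^{-\bar H/\mu}=\int d\tau\,\varphi(\tau)\,e^{i\bar H\tau}V_0e^{-i\bar H\tau}.
$$

Since $e^{i\bar H\tau}$ preserves admissibility, $|\langle\chi,\tilde V\psi\rangle|\le W$ for the same vectors.

Let $P$ project onto $\bar H\le E$, and let $P^\perp=1-P$. Every unit vector in the range of $P$ is admissible, so $\|P\tilde VP\|\le W$. Consider the truncated evolution $\psi_P(t)=e^{-iPHPt}\psi(0)$, and the weighted vector $v=e^{\bar H/\mu}\psi_P$. It obeys

$$
i\dot v=(H_+-H_-+P\tilde VP)\,v.
$$

The first two terms preserve the norm, and therefore

$$
\|v(t)\|\le e^{E_0/\mu+Wt}.\tag{23}
$$

Next we bound the leakage through the level $E$. For any unit vector $\xi$, the vector $\chi=e^{(E-\bar H)/\mu}P^\perp\xi$ is admissible, because $E'e^{-E'/\mu}$ decreases for $E'\ge\mu$. Hence

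$$
|\langle\xi,P^\perp V\psi_P\rangle|=e^{-E/\mu}|\langle\chi,\tilde Vv\rangle|\le We^{-E/\mu}\|v\|.\tag{24}
$$

The exact evolution $\psi(t)$ is related to the truncated one by Duhamel's formula,

$$
\psi(t)-\psi_P(t)=-i\int_0^tdt'\,e^{-iH(t-t')}P^\perp V\psi_P(t').
$$

Using $P^\perp\psi_P=0$, together with (23) and (24),

$$
\|P^\perp\psi(t)\|\le e^{-(E-E_0)/\mu}\int_0^tdt'\,We^{Wt'}.
$$

Squaring gives (21).

### 4.3 Nucleation probabilities

Start from the vacuum, so that $E_0=0$. Whenever $Wt\le n/2$, that is,

$$
8\gamma t\sqrt{{\cal N}/n}+4\gamma tn+4\gamma't\left(3\sqrt{\cal N}+\sqrt n\right)\le1,\tag{25}
$$

Eq. (21) gives

$$
{\rm Prob}(\bar H>E)\le e^{-E/\mu}.\tag{26}
$$

This is an inclusive probability. It does not depend on what is produced, on whether an instanton exists, or on how tightly the constituents are bound. For a general initial state the exponent becomes $-(E-2E_0)/\mu$, so sudden jumps are also suppressed at later epochs.

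Consider first exchange forces alone, $\gamma'=0$. Then (25) holds for

$$
256\gamma^2t^2{\cal N}\le n\le\frac1{8\gamma t}.
$$

This window is nonempty if $13\gamma t\mu L\le1$, and its upper end exceeds 12 if also $\mu L\ge8$. Since the probability decreases with $E$, we conclude that under these conditions

$$
{\rm Prob}(\bar H>E)\le\exp\left[-\min\left(\frac E\mu,\ \frac1{8\gamma t}\right)\right]\tag{27}
$$

for all $E\ge\mu\max(12,\,256\gamma^2t^2{\cal N})$.

The upper end of the window has a simple meaning. It corresponds to $E\sim1/G\mu^2t$, the mass of a Bondi dipole of size $1/\mu$ that becomes relativistic in a time $t$. By (8), every shrouded ghost with $R\ge1/\mu$ and $\ell\le t$ is heavier than this.

More can be said if the ghost vacuum is unique and has a gap $m_0>12\mu$. The operators $\hat e_x$, $\hat S_x$ and $\hat Y_x$ annihilate it. Thus $H|0\rangle=V|0\rangle$ contains only states with $\bar H\ge m_0$, and (24), with $E\to m_0$ from below, bounds its norm by $We^{-m_0/\mu}$. Since $\|(e^{-iHt}-1)|0\rangle\|\le t\,\|H|0\rangle\|$, we obtain

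$$
{\rm Prob}(\text{any decay})\le W^2t^2e^{-2m_0/\mu},\tag{28}
$$

with $W$ evaluated at $E=m_0$. This holds for all $t$, $L$ and $\gamma'$.

## 5 Discussion

The case for the safety of ghost nucleation in [4] rested on a large Euclidean action and on a mass inequality. We have found that the inequality points the other way, and that there are macroscopic instantons with no action at all. No positive lower bound on $|I_E|$ can hold for general matter, even when each sector obeys its own dominant energy condition.

Nevertheless, the probabilities are small in the theories of Section 4. As an illustration, take $\mu^{-1}=30\,\mu$m, $\gamma=G\mu^3$ and, when it is included, $\gamma'=\sqrt G\mu^2$.

- With exchange forces alone, (27) applies to the age of the universe and a box of about 50 Mpc. The probability of producing more than about a microgram of material is below roughly $e^{-10^{29}}$.
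- With real gravitons included, (25) holds for $L=t=10^7$ m and $n=10^{35}$. The probability of producing more than about a gram is below $e^{-10^{35}}$.
- If the ghost gap exceeds 1 eV, (28) is negligible over a whole Hubble volume and Hubble time, with all couplings included.

The second box easily contains instantons of Section 3, such as the one with $R=1$ cm, $Gm/R=10^{-6}$ and $\ell=160$ km. For these, (2) predicts no exponential suppression. In any theory that admits such shells and satisfies (i)–(iii), the estimate (2) therefore misses an exponentially small factor.

Ref. [4] found exponents of three kinds, $m/\mu$, $M_P^2/\mu^2$ and $M_P/\mu$, each for a different reason. All three scales appear in the single inequality (27). The first is $E/\mu$. The other two are $1/\gamma t$, evaluated at the cutoff time and at the Hubble time $M_P/\mu^2$.

For neutrinos, a splitting $m_-^2-m_+^2\sim G\mu^4$ in (7) gives an action of order one if $m\sim\mu$. The radius of this instanton is of order $1/G\mu^3$, far beyond the Hubble radius, so the flat-space solution does not apply to our universe. When the masses are as low as the cutoff, the perturbative rates of [2] are the relevant estimate.

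Our results have limits. The shells are described by macroscopic elasticity, and we have not derived them from a microscopic Lagrangian. The bound (21) is non-perturbative, but it is conditional on (i)–(iii), which a completion of soft gravity would have to satisfy. We have also ignored cosmic expansion. Finally, with both massless ghosts and real gravitons, as in [2], the bound controls sudden nucleation but does not exclude a slow build-up over cosmological times. Doing so would presumably require using the fact that gravitons disperse, which our assumptions do not include.

## Appendix: Matrix elements

**Proof of (22).** Since $4H_+H_-\le\bar H^2$, an admissible vector satisfies

$$
\langle H_\pm\rangle\le n\mu,\qquad\langle H_+H_-\rangle\le n^2\mu^2/4.
$$

Consequently $\sum_x\langle e_x\rangle\le n$, $\sum_y\langle\hat e_y\rangle\le n$, and $\sum_{x,y}\langle e_x\hat e_y\rangle\le n^2/4$.

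By (17) we can write $S_x=e_x^{1/2}B_xe_x^{1/2}$ with $\|B_x\|\le1$, and likewise for $\hat S_y$. In each term of (18) we move some factors onto $\chi$, leave the others on $\psi$, and use

$$
\Big|\sum_{x,y}a_{xy}\langle\chi_{xy},\psi_{xy}\rangle\Big|^2\le\sum_{x,y}|a_{xy}|\,\|\chi_{xy}\|^2\ \sum_{x,y}|a_{xy}|\,\|\psi_{xy}\|^2.
$$

The terms proportional to $\gamma$ are of four types.

1. For $S\hat S$, put $e_x^{1/2}\hat e_y^{1/2}$ on each vector. As $|D_{xy}+C_{xy}|\le2$, the contribution is at most $n^2/2$.
2. For $S\hat Y$ and $S\hat Y^\dagger$, put $e_x^{1/2}$ on each vector and use $\|\hat Y_y\|\le1$. The row sums of $|C|$ give at most $n$ for each. The two terms with the sectors exchanged obey the same bound, for a total of $4n$.
3. For $Y^\dagger\hat Y$, the inner product is $\langle Y_x\chi,\hat Y_y\psi\rangle$, and the contribution is at most $n$. With its adjoint, the total is $2n$.
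4. For $Y\hat Y$, leave both factors on $\psi$. The two sums are bounded by ${\cal N}$ and $n$. With its adjoint, the total is $2\sqrt{{\cal N}n}$.

For $n\ge12$ these add up to at most $n^2+2\sqrt{{\cal N}n}$.

The terms proportional to $\gamma'$ satisfy

$$
\begin{aligned}
\Big|\sum_x\langle\chi,h_x\hat S_x\psi\rangle\Big|&\le\sum_x\|\hat e_x^{1/2}\chi\|\,\|h_x\hat e_x^{1/2}\psi\|\le\sqrt{n\,(n+n^2/4)}\le n^{3/2},\\
\Big|\sum_x\langle\chi,h_x\hat Y_x\psi\rangle\Big|&\le\sum_x\|h_x\chi\|\,\|\hat Y_x\psi\|\le\sqrt{{\cal N}(n+1)\,n}\le\tfrac32n\sqrt{\cal N}.
\end{aligned}
$$

The term with $\hat Y_x^\dagger$ obeys the second bound as well. Adding all contributions gives $W/2$.

**Fields satisfying (i).** Assign to each cell finitely many oscillators, with number operator $n_x$, and let $\pi_x$ project onto $n_x=0$. Let $\Theta_x$ be any Hermitian, normal-ordered quadratic expression in these oscillators, with no constant term. Then $\pi_x\Theta_x\pi_x=0$, and $\pm\Theta_x\le\kappa(n_x+1)$ for some constant $\kappa$. Set

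$$
Y_x=\pi_x\Theta_x,\qquad S_x=(1-\pi_x)\Theta_x(1-\pi_x).
$$

The operator $Y_x$ is bounded and vanishes on $n_x=0$, while $\pm S_x\le2\kappa n_x$. Thus (17) holds with $e_x\propto n_x$, after a constant rescaling of $\Theta_x$.

For one oscillator per cell, take the mode functions to be translates of a function $g$ whose Fourier transform is supported inside the Brillouin zone of the cells. Then

$$
\sum_xn_x=\sum_p\mu^3|\tilde g(p)|^2a_p^\dagger a_p.
$$

This is bounded by a constant times $H_{free}/\mu$ provided $\mu^3|\tilde g(p)|^2\lesssim\omega_p/\mu$. The condition holds for the smeared fields that enter a stress tensor, including massless ones, for which $\tilde g\propto\sqrt{\omega_p}$ at small momentum. Several oscillators per cell are treated by summing.

For a smeared graviton, $h_x=a(g)+a^\dagger(g)$ with $\tilde g\propto1/\sqrt{\omega_p}$ at small momentum. The norm $\|\omega^{-1/2}g\|$ is finite in three dimensions. The inequality $\|a(g)\psi\|\le\|\omega^{-1/2}g\|\,\|H_{free}^{1/2}\psi\|$ and the commutation relation then give $h_x^2\lesssim1+H_{free}/\mu$.

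All these estimates are linear in $H_{free}$. Up to constants, they therefore remain valid for any interacting Hamiltonian that annihilates the vacuum and satisfies $H_\pm\ge\frac12H_{free}$.
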